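\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Casimir interaction between a plate and a wire of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the electromagnetic Casimir force between a plate and a thin wire of arbitrary length, shape and orientation, both perfectly conducting, and prove a bound on the error at every temperature. For a straight parallel wire of length $L$ and radius $R$ at height $H$, the dependence on $H/L$ is obtained in closed form. The relative error is of order $1/\ln[\min(H,L)/R]$, uniformly in $H/L$. The result joins the law for the infinite cylinder to a far tail $\sim L^3/(H^5\ln(L/R))$. The proof uses two variational principles for the force, which for a circular cylinder also fix the constant under the logarithm.
\end{abstract}

\maketitle

Fluctuations of the electromagnetic field pull a suspended nanowire towards a nearby conducting surface. The reference result for this attraction is due to Emig, Jaffe, Kardar and Scardicchio \cite{EJKS}, who solved the problem of an infinite circular cylinder parallel to a plate. For radius $R$ and axis height $H\gg R$ they found the force $-\hbar c/[8\pi H^3\ln(H/R)]$ per unit length. Later work treats several cylinders \cite{Rahi08}, elliptic cross sections \cite{Graham}, real metals \cite{Noruzifar}, thermal effects \cite{Teo}, and corrections to the proximity force approximation \cite{Bordag,FM}. All of it relies on translation invariance along the axis, which is lost when the wire has ends or bends.

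This Letter determines the force on a thin wire without that symmetry. The wire may be curved and tilted, and its cross section may vary along its length $L$. We bound the force of the full Maxwell theory from above and from below, and show that the bounds agree as the wire becomes thin.

Two limits were previously understood. For $H\ll L$ a parallel wire should act as an infinite cylinder, and for $H\gg L$ the Casimir--Polder law \cite{CP} applies. Reference \cite{EJKS} anticipated a force proportional to the volume $LR^2$ in the latter regime. The polarizability of a conducting needle, however, scales as $L^3/\ln(L/R)$ \cite{LL}, and distant spheroids were analyzed in Ref.~\cite{Spheroid}. Neither limit describes $H\sim L$.

The closest work on that range is by Makhnovets and Kolezhuk \cite{MK}, who modeled a finite nanowire as a Luttinger liquid without retardation. Maghrebi {\it et al.}\ \cite{Cone} found a logarithmic law for an infinite sharp cone, and Straley and Kolomeisky \cite{SK} argued that such logarithms are generic for wires. Particular finite bodies can be treated numerically \cite{Reid}. Our trial currents come from the antenna theory of Pocklington and Hall\'en \cite{Antenna}, which has been justified in an acoustic model \cite{Claeys}. To our knowledge, no formula for the retarded force at arbitrary $H/L$ has been given.

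For a straight parallel wire at zero temperature our result is
\begin{equation}
\label{eq:main}
F=-\frac{\hbar cL}{8\pi H^3}\,\frac{f(H/L)}{\ln(\ell/R)}
\left[1+O\!\left(\frac1{\ln(\ell/R)}\right)\right],
\end{equation}
where $\ell=\min(H,L)$ and, with $\psi$ the digamma function,
\begin{align}
\label{eq:f}
f(h)={}&1-2h\nonumber\\
&+4h^2\left[\psi(1+h)-\psi\!\left(\tfrac12+\sqrt{h^2+\tfrac14}\right)\right].
\end{align}
The error is uniform in $0<H/L<\infty$. Since $f=1-2h+O(h^3)$ at small $h$, Eq.~\eqref{eq:main} contains the law of Ref.~\cite{EJKS} together with its end correction. At large $h$ one has $f\simeq1/(6h^2)$.

Equation \eqref{eq:main} is a special case of a statement about arbitrary shapes. Let the plate be $z=0$. Let the axis of the wire be an open $C^2$ curve ${\bf X}(s)$, $0\le s\le L$, with unit tangent ${\bf t}=\dot{\bf X}$ and height $z(s)$, and put $\ell(s)=\min(z(s),L)$. Choose a length $b$ and a number $M$ with
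\begin{equation}
\label{eq:geometry}
2b\le\ell(s),\quad |\dot{\bf t}|\le\frac1{2b},\quad
|{\bf X}(s)-{\bf X}(s')|\ge\frac{|s-s'|}{M},
\end{equation}
such that each point within distance $b$ of the axis has a unique nearest point on it. This is possible for every arc without self-intersections. A straight wire has $M=1$ and $b=\frac12\min_s\ell(s)$.

The wire is any Lipschitz body $\Omega$ that contains all points within distance $r$ of the axis and no point farther than $R$, where $r\le R<b$. Throughout, $C$ denotes constants that depend only on $M$ and $R/r$. With $\Lambda=\ln(b/R)$, we prove that the force normal to the plate at temperature $T$ obeys
\begin{equation}
\label{eq:theorem}
\left|F-\frac{F_0}{\Lambda}\right|\le\frac{C}{\Lambda^2}
\int_0^L\! ds\,\frac{\ell^2}{z^5}
\left[\hbar c\ln\frac{\ell}{b}+k_BT\,z\,\lambda_0\right].
\end{equation}
Here $\lambda_0=\ln(L/b)$ in general, and $\lambda_0=\ln(\ell/b)$ if the axis lies in a plane parallel to the plate.

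The coefficient $F_0$ depends only on the axis:
\begin{align}
\label{eq:F0}
F_0={}&2\pi k_BT\,{\sum_{n\ge0}}'\,\partial_H S(\kappa_n),\\
\label{eq:S}
S(\kappa)={}&\int_0^L\!\!\int_0^L ds\,ds'\,
g_\kappa\big({\bf X}(s)-\Theta{\bf X}(s')\big)\Big[\delta(s-s')\nonumber\\
&+\kappa^2\,{\bf t}(s)\!\cdot\!\Theta{\bf t}(s')\,G_D-\kappa^2G_N\Big].
\end{align}
In these formulas $\partial_H$ lifts the wire rigidly, $\Theta$ is the reflection in the plate, $g_\kappa({\bf x})=e^{-\kappa|{\bf x}|}/4\pi|{\bf x}|$, and
\begin{equation}
\label{eq:G}
G_{D,N}=\frac{\cosh\kappa(L-|s-s'|)\mp\cosh\kappa(L-s-s')}{2\kappa\sinh\kappa L}
\end{equation}
are the Dirichlet and Neumann Green functions of $\kappa^2-\partial_s^2$ on $[0,L]$. The frequencies are $\kappa_n=2\pi nk_BT/\hbar c$, and the prime halves the term $n=0$. At $T=0$, $2\pi k_BT\sum'$ becomes $\hbar c\int_0^\infty d\kappa$.

We first express the exact force through a minimum problem and prove Eq.~\eqref{eq:theorem}. We then evaluate $F_0$ for parallel and tilted wires, obtain the next order in $1/\Lambda$, and discuss temperature. In the derivations $\hbar=c=k_B=1$.

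At imaginary frequency $\kappa$, the inverse of $\nabla\times\nabla\times{}+\kappa^2$ in free space is $\mathbb G=(1-\kappa^{-2}\nabla\nabla)g_\kappa$. The plate changes it to $\mathbb G-\mathbb P$. Fourier transformation along the plate brings the image term to the positive form (compare Ref.~\cite{KK})
\begin{align}
\label{eq:image}
\mathbb P({\bf x},{\bf x}')&=\mathbb G({\bf x}-\Theta{\bf x}')\,\Theta\nonumber\\
&=\sum_{\rm TE,TM}\int\frac{d^2k}{(2\pi)^2\,2q}\,{\bf e}({\bf x})\,{\bf e}({\bf x}')^\dagger .
\end{align}
Here $q=\sqrt{\kappa^2+k^2}$ and, with ${\cal E}=e^{i{\bf k}\cdot{\bf x}-qz}$,
\[
{\bf e}_{\rm TE}=\hat{\bf z}\times\hat{\bf k}\,{\cal E},\qquad
{\bf e}_{\rm TM}=\kappa^{-1}(q\hat{\bf k}+ik\hat{\bf z})\,{\cal E}.
\]
Both polarizations satisfy
\begin{equation}
\label{eq:density}
|\nabla\times{\bf e}|^2+\kappa^2|{\bf e}|^2=2q^2e^{-2qz}.
\end{equation}

Let $Q$ be the restriction of $\mathbb G$ to surface currents on $\Omega$. Let $V$ map plane wave amplitudes to the tangential field on the surface, so that $\mathbb G-\mathbb P$ restricts to $Q_+=Q-VV^\dagger$. We take as given the standard scattering formula \cite{Scattering,KK,Reid} for the interaction free energy,
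\[
{\cal F}=T{\sum_n}'\ln\det(1-N),\qquad N=V^\dagger Q^{-1}V.
\]
Its mathematical foundation for bounded conductors is discussed in Ref.~\cite{SW}. The term $n=0$ means the limit $\kappa\to0$, which describes an isolated neutral wire. All our bounds remain valid in that limit.

Lifting the body by $H$ multiplies $N$ on both sides by $e^{-qH}$. Since $N(1-N)^{-1}=V^\dagger Q_+^{-1}V$, the force $F=-\partial_H{\cal F}$ is exactly
\begin{equation}
\label{eq:exact}
F=-T{\sum_n}'\sum_{\rm TE,TM}\int\frac{d^2k}{(2\pi)^2}\,{\cal C}[{\bf e}],
\end{equation}
with ${\cal C}[{\bf e}]=\langle{\bf e},Q_+^{-1}{\bf e}\rangle$.

The quantity ${\cal C}$ is a vector analog of a capacity, and it obeys analogs of the Thomson and Dirichlet principles \cite{PS}. For fields in $z>0$ with vanishing tangential part on the plate, put
\[
\|{\bf w}\|^2=\int d^3x\,(|\nabla\times{\bf w}|^2+\kappa^2|{\bf w}|^2).
\]
Then $Q_+[{\bf J}]\equiv\langle{\bf J},(\mathbb G-\mathbb P){\bf J}\rangle$ is the supremum of $|\langle{\bf J},{\bf w}\rangle|^2/\|{\bf w}\|^2$. The free form $Q[{\bf J}]$ is the same supremum over fields in all of space. Multiplying those fields by a cutoff that equals one near $\Omega$ and zero near the plate shows that $Q$ is bounded by a multiple of $Q_+$. Hence $Q_+$ is invertible and $\|N\|<1$, as used above.

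The field ${\bf w}_0$ generated by the current $Q_+^{-1}{\bf e}$ equals ${\bf e}$ in $\Omega$, has $\|{\bf w}_0\|^2={\cal C}[{\bf e}]$, and is orthogonal to all fields that vanish in $\Omega$. It follows that
\begin{equation}
\label{eq:variational}
\frac{|\langle{\bf J},{\bf e}\rangle|^2}{Q_+[{\bf J}]}\le{\cal C}[{\bf e}]\le\|{\bf w}\|^2
\end{equation}
for every current ${\bf J}$ carried by $\Omega$ and every ${\bf w}$ equal to ${\bf e}$ in $\Omega$. The minimum on the right defines ${\cal C}$ for any smooth field, and ${\cal C}^{1/2}$ obeys the triangle inequality.

Both trial functions are built from a transmission line problem on the axis. With $e_t(s)={\bf t}\cdot{\bf e}({\bf X}(s))$, define a current and a potential by
\begin{equation}
\label{eq:line}
j=\kappa^2G_De_t,\qquad \phi=-\kappa^{-2}\,\partial_sj .
\end{equation}
Thus $j(0)=j(L)=0$ and $j+\dot\phi=e_t$. Put $A^2=|j|^2+\kappa^2|\phi|^2$ and
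\begin{equation}
\label{eq:W}
W=\int_0^L\! ds\,A^2=\int_0^L\! ds\,\bar j\,e_t=\kappa^2\langle e_t,G_De_t\rangle .
\end{equation}
We will show that ${\cal C}\simeq2\pi W/\Lambda$.

To see that this gives $F_0$, insert Eq.~\eqref{eq:image} into Eq.~\eqref{eq:W}. Along the axis,
\[
{\bf t}(s)\cdot\mathbb P\,{\bf t}(s')=[{\bf t}(s)\cdot\Theta{\bf t}(s')+\kappa^{-2}\partial_s\partial_{s'}]\,g_\kappa .
\]
Integration by parts and $\partial_s\partial_{s'}G_D=\delta-\kappa^2G_N$ then give $\sum\int d^2k\,W/[(2\pi)^22q]=S$. As $W$ scales with $e^{-2qH}$,
\begin{equation}
\label{eq:sumW}
\sum_{\rm TE,TM}\int\frac{d^2k}{(2\pi)^2}\,W=-\partial_HS .
\end{equation}

We also need a bound on $W$. Integration by parts and the Schwarz inequality give $W\le\int ds\,(|e_t-\dot\varphi|^2+\kappa^2|\varphi|^2)$ for any function $\varphi$. Choose $\varphi=0$ for TE waves. For TM waves choose $\varphi=-i{\cal E}/\kappa$, so that $|{\bf e}-\nabla\varphi|^2=2(q-k)^2|{\cal E}|^2/\kappa^2\le2|{\cal E}|^2$. Alternatively, use $\|G_D\|\le L^2/\pi^2$ and Eq.~\eqref{eq:density}. Together these give
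\begin{equation}
\label{eq:Wbound}
W\le3\min(1,q^2L^2)\int_0^L ds\,e^{-2qz(s)} .
\end{equation}

For the lower bound, let $\sigma$ be the uniform measure on a sphere of radius $r$ with total weight $\kappa r/\sinh\kappa r\le1$. Let ${\bf J}$ be the line current $j{\bf t}$ convolved with $\sigma$. This convolution leaves solutions of the homogeneous Helmholtz equation unchanged, so $\langle{\bf J},{\bf e}\rangle=W$. It also leaves $g_\kappa$ unchanged outside the sphere and yields at most $g_\kappa(r)$ inside. Therefore
\[
\tilde g\equiv\sigma*\sigma*g_\kappa\le\min(g_\kappa,1/4\pi r).
\]
Because $j$ vanishes at the ends, $\nabla\cdot{\bf J}$ is the smeared line density $-\kappa^2\phi$. Writing ${\bf X}'={\bf X}(s')$, we obtain
\[
Q_+[{\bf J}]\le Q[{\bf J}]\le\iint ds\,ds'\,\tilde g({\bf X}-{\bf X}')A(s)A(s')\le{\cal K}W,
\]
where ${\cal K}=\sup_s\int ds'\,\tilde g({\bf X}-{\bf X}')$.

For $\Delta=|s-s'|\le b$, the curvature bound gives $|{\bf X}-{\bf X}'|\ge\Delta-\Delta^2/4b$, and so $1/|{\bf X}-{\bf X}'|\le1/\Delta+1/b$. For larger $\Delta$ we use the last condition of Eq.~\eqref{eq:geometry}. Thus
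\[
2\pi{\cal K}\le\ln\frac br+2+M\!\int_b^L\!\frac{d\Delta}{\Delta}\,e^{-\kappa\Delta/M}\le\Lambda+C\lambda(\kappa),
\]
where $\lambda(\kappa)=1+\ln_+[\min(L,1/\kappa)/b]$ and $\ln_+=\max(\ln,0)$.

If the axis lies at constant height $H$, the current is horizontal and we keep the image term in $Q_+$. Current and charge then interact through the smeared kernel $g_\kappa({\bf x}-{\bf x}')-g_\kappa({\bf x}-\Theta{\bf x}')$. This kernel lies between $0$ and $\tilde g$, and is at most $H^2/(2\pi|{\bf X}-{\bf X}'|^3)$ for $|{\bf X}-{\bf X}'|\ge H$. The range $\Delta>MH$ contributes only a constant, so $\lambda(\kappa)$ may be capped at $1+\ln(\ell/b)$. In either case Eq.~\eqref{eq:variational} gives
\begin{equation}
\label{eq:lower}
{\cal C}\ge\frac{2\pi W}{\Lambda+C\lambda}\ge\frac{2\pi W}{\Lambda}-\frac{C\lambda W}{\Lambda^2}.
\end{equation}

For the upper bound, write a point near the axis as ${\bf x}={\bf X}(s)+{\bf y}$, where ${\bf X}(s)$ is its nearest point, and let $d=|{\bf y}|$. The tube $d<b$ consists of a shaft and two end caps. In the shaft $\nabla s={\bf t}/(1-\dot{\bf t}\cdot{\bf y})$ and the volume element is $(1-\dot{\bf t}\cdot{\bf y})\,ds\,d^2y$. In the caps $\nabla s=0$. Hence $|\nabla s|\le1+d/b$.

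Let $\chi=1$ for $d\le R$, $\chi=\ln(b/d)/\Lambda$ for $R<d<b$, and $\chi=0$ beyond. We take
\begin{align}
\label{eq:trial}
{\bf w}&=\chi\,{\bf e}+\Phi\nabla\chi,\nonumber\\
\Phi({\bf x})&=\phi(s)+\int_0^1d\tau\;{\bf y}\cdot{\bf e}({\bf X}(s)+\tau{\bf y}).
\end{align}
This field equals ${\bf e}$ in $\Omega$, vanishes near the plate, and has
\[
\nabla\times{\bf w}=\chi\,\nabla\times{\bf e}+\nabla\chi\times({\bf e}-\nabla\Phi).
\]

Within distance $b$ of ${\bf X}(s)$, the left side of Eq.~\eqref{eq:density} is at most $\beta^2\equiv2q^2e^{-qz(s)}$. Displace ${\bf x}$ and apply Stokes' theorem to the strip swept out by the segment from ${\bf X}(s)$ to ${\bf x}$. Using $e_t-\dot\phi=j$ and $|\nabla s|\le2$, this gives
\[
|{\bf e}-\nabla\Phi-j\nabla s|\le2d\beta,\qquad \kappa|\Phi-\phi|\le d\beta .
\]
Consequently, with $\theta$ the step function,
\begin{align}
\label{eq:pointwise}
&\Lambda\left(|\nabla\times{\bf w}|^2+\kappa^2|{\bf w}|^2\right)^{1/2}\nonumber\\
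&\qquad\le\frac{A\,\theta(d-R)}{d}+\frac Ab+\beta\left(3+\ln\frac bd\right).
\end{align}

We square and integrate. The term $\dot{\bf t}\cdot{\bf y}$ of the volume element drops out of the angular integral, and only $A^2/d^2$ in the shaft produces a logarithm. The result is
\begin{align}
\label{eq:upper}
\Lambda^2\|{\bf w}\|^2\le{}&2\pi\Lambda W+C\Big(W+b^2\!\int\! ds\,\beta^2\Big)\nonumber\\
&+Cb\sum_{s=0,L}(A^2+b^2\beta^2).
\end{align}
At the ends $A=\kappa|\phi|$. The inequality $b|\phi(0)|^2\le2\int_0^bds\,(|\phi|^2+b^2|\dot\phi|^2)$ and $\dot\phi=e_t-j$ imply
\begin{equation}
\label{eq:end}
bA(0)^2\le(2+4\kappa^2b^2)W+4b^2\!\int\! ds\,\beta^2,
\end{equation}
and likewise at $s=L$.

Now use Eq.~\eqref{eq:Wbound}, $2b\le\min(z,L)$, and $z(s)\le\frac32z(0)$ for $s\le b$, with its analog at the other end. Every term of Eq.~\eqref{eq:upper} after the first is then at most $CY(q)$, where
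\[
Y(q)=\min(1,q^2L^2)\int_0^Lds\,e^{-qz(s)/2}.
\]
Together with Eq.~\eqref{eq:lower} this proves
\begin{equation}
\label{eq:twosided}
|{\cal C}-2\pi W/\Lambda|\le C\lambda(\kappa)Y(q)/\Lambda^2 .
\end{equation}

It remains to insert Eq.~\eqref{eq:twosided} into Eq.~\eqref{eq:exact}. The function $\lambda(\kappa)\int d^2k\,Y$ decreases with $\kappa$, so the terms $n\ge1$ of the error are bounded by an integral over $\kappa$. For each $s$ we have $\lambda(\kappa)\le1+\ln(\ell/b)+\ln_+(1/\kappa z)$. Rescaling $(\kappa,{\bf k})$ by $z$ bounds that integral by $C\int ds\,\ell^2z^{-5}\ln(\ell/b)$. The term $n=0$ contributes at most $CT\lambda_0\int ds\,\ell^2z^{-4}$. With Eq.~\eqref{eq:sumW}, this establishes Eq.~\eqref{eq:theorem}.

For a straight parallel wire, Eq.~\eqref{eq:S} contains only $G_N-G_D=\cosh\kappa(L-s-s')/(\kappa\sinh\kappa L)$. Integrating over $s+s'$ leaves
\[
S=\frac{Le^{-2\kappa H}}{8\pi H}-\frac1{2\pi}\int_0^L dx\,
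\frac{\sinh\kappa(L-x)}{\sinh\kappa L}\,\frac{e^{-\kappa\rho}}{\rho},
\]
with $\rho=\sqrt{x^2+4H^2}$. The derivative with respect to $H$ is elementary, as it is for the near field of a dipole antenna \cite{Schelkunoff}. Put $x=2H\sinh\tau$, so that $dx/\rho=d\tau$ and $\rho\pm x=2He^{\pm\tau}$. On $e^{-\kappa(\rho\pm x)}$ the operator $H\partial_H$ acts as $\pm\partial_\tau$, and the integrand vanishes at the upper limit. We find
\begin{align}
\label{eq:P}
-\partial_HS={}&\frac{L}{8\pi H^2}\,{\cal P}(\kappa H,H/L),\nonumber\\
{\cal P}(\xi,h)={}&(1+2\xi)e^{-2\xi}\nonumber\\
&-4h\,\frac{e^{-2\xi}\cosh(\xi/h)-e^{-\xi\sqrt{4+h^{-2}}}}{\sinh(\xi/h)} .
\end{align}
At zero temperature $f(h)=\int_0^\infty d\xi\,{\cal P}$. Equation \eqref{eq:f} follows from $\coth y=1+e^{-y}/\sinh y$ and
\[
\int_0^\infty\! dy\,\frac{e^{-a_1y}-e^{-a_2y}}{\sinh y}
=\psi\Big(\frac{a_2+1}2\Big)-\psi\Big(\frac{a_1+1}2\Big).
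\]

To show that the relative error is uniform, we bound ${\cal P}$ from below for $0\le\xi\le1$. It is continuous, it is positive for $\xi>0$ by Eq.~\eqref{eq:sumW}, and
\begin{equation}
\label{eq:P0}
{\cal P}(0,h)=\big(\sqrt{1+4h^2}-2h\big)^2>0 .
\end{equation}
At small $h$ we use ${\cal P}\ge(1+2\xi-4h)e^{-2\xi}$, which follows from $\sqrt{4+h^{-2}}\le2+h^{-1}$. At large $h$, Taylor expansion in $1/h$ gives, uniformly in $\xi\le1$,
\[
{\cal P}=\frac{e^{-2\xi}}{48h^2}\,(3+6\xi+8\xi^2+8\xi^3)+O(h^{-4}).
\]
By compactness, ${\cal P}\ge\ell^2/(CH^2)$ for all $h$ and $\xi\le1$. Keeping only these frequencies in Eq.~\eqref{eq:F0} gives $|F_0|\ge L\ell^2(1+TH)/(CH^5)$. For $b=\ell/2$, the right side of Eq.~\eqref{eq:theorem} is therefore at most $C|F_0|/\Lambda^2$. This proves Eq.~\eqref{eq:main}, and also its analog at every temperature.

The form of the result reflects the charge waves on the wire. Its inductance per unit length is $\Lambda/2\pi$ and its capacitance is $2\pi/\Lambda$, so the waves travel at the speed of light and couple to the plate with strength $1/\Lambda$. For $H\ll L$, the waves of wavelength $\sim H$ are disturbed only near the ends. Each end weakens the attraction by $\hbar c/(8\pi H^2\Lambda)$. For $H\gg L$, charge still separates over the whole length, and
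\[
F\simeq-\frac{\hbar c\,L^3}{48\pi H^5\ln(L/R)} .
\]
This is the Casimir--Polder force for the known needle polarizability $L^3/[24\ln(L/R)]$ in Gaussian units \cite{LL}. It exceeds the volume estimate of Ref.~\cite{EJKS} by a factor of order $(L/R)^2/\ln(L/R)$.

A second closed form follows for a straight needle whose tip is at height $a$ and which rises at an angle $\vartheta$ to the plate. Let $T=0$, $\alpha=\sin\vartheta$ and $L\to\infty$. The right side of Eq.~\eqref{eq:theorem} stays below $C/(\alpha a^2\Lambda^2)$. Along the needle $e_t=e_t(0)e^{-\eta s}$ with $\eta=q\alpha-ik_x\cos\vartheta$, and $W$ increases to $\kappa^2|e_t(0)|^2/(2q\alpha|\kappa+\eta|^2)$. The two polarizations add up to
\[
\sum\kappa^2|e_t(0)|^2=\big[|\kappa+\eta|^2-2\kappa\alpha(q+\kappa\alpha)\big]e^{-2qa}.
\]
The azimuthal average of $|\kappa+\eta|^{-2}$ is $1/[(\kappa+q\alpha)(q+\kappa\alpha)]$. The remaining integrals over $q$ and $\kappa/q$ give
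\begin{equation}
\label{eq:tip}
F_0=-\frac{\hbar c}{16\pi a^2}\left[\frac1\alpha-2+2\alpha\ln\Big(1+\frac1\alpha\Big)\right].
\end{equation}
The bracket equals $(2/\alpha)\int_0^1dx\,x^2/(x+\alpha)\ge(\ln4-1)/\alpha$, so the relative error is $O(1/\Lambda)$ uniformly in the angle. At $\vartheta=\pi/2$ the bracket is $\ln4-1$. This is the coefficient that Ref.~\cite{Cone} obtained for a sharp cone by a different method, with the tilt dependence expressed there through angular integrals.

The relative error $1/\Lambda$ cannot be reduced without specifying the cross section. We now determine this correction for a parallel circular cylinder, $0\le x\le L$ and $\varrho\le R$, where $\varrho$ is the distance from the axis. Fix $L/H$, use units with $H=1$, and let $\Lambda_2=\ln(2/R)\to\infty$. The symbol $O_*(\epsilon)$ denotes a term bounded by $\epsilon e^{-q}$ times a polynomial in $q$ that does not depend on $R$.

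Extend $j$ and $\phi$ by zero, and define from their Fourier transforms
\[
d\nu=\big(|\hat j|^2+\kappa^2|\hat\phi|^2\big)\frac{dp}{2\pi},\qquad u=\sqrt{\kappa^2+p^2}.
\]
This measure has total weight $W$. By Eqs.~\eqref{eq:line}, \eqref{eq:Wbound} and \eqref{eq:end}, the squared total variations of $j$ and $\kappa\phi$ are $O_*(1)$. Hence $d\nu/dp=O_*(1/(1+u^2))$. With Euler's constant $\gamma$, let
\[
\mu(u)=-\ln u-\gamma-K_0(2u),
\]
which is bounded in modulus by a multiple of $\ln(2+u)$. We claim that
\begin{equation}
\label{eq:second}
{\cal C}=\frac{2\pi W}{\Lambda_2}-\frac{2\pi}{\Lambda_2^2}\int\mu\,d\nu+O_*(\Lambda_2^{-3}).
\end{equation}
Below we split the integrals at $u_0=R^{-1/4}$. The range $u>u_0$ contributes only a positive power of $R$ to $\int(1+\mu^2)\,d\nu$. For $u\le u_0$ and small $R$ we have $|\mu|\le\Lambda_2/2$.

For the lower bound, spread the current $j\hat{\bf x}$ uniformly around the surface $\varrho=R$. With $v=\sqrt{\kappa^2+k_x^2}$, the mean value theorem gives $\langle{\bf J},{\bf e}\rangle=I_0(vR)W\ge W$. Moreover $2\pi Q_+[{\bf J}]=\int m\,d\nu$, where
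\[
m(u)=I_0(uR)K_0(uR)-I_0(uR)^2K_0(2u).
\]
For $u\le u_0$ this equals $\Lambda_2+\mu+O(R)$, and for $u>u_0$ it is $O(\Lambda_2)$. Equation \eqref{eq:variational} implies ${\cal C}\ge2\zeta W-\zeta^2Q_+[{\bf J}]$ for any $\zeta>0$. The choice $\zeta=2\pi/\Lambda_2$ gives Eq.~\eqref{eq:second} as a lower bound.

For the upper bound, first replace ${\bf e}$ by $e_t(x)\hat{\bf x}$. The difference has no tangential component on the axis. The trial field \eqref{eq:trial}, with $j=\phi=0$ and $b$ replaced by $2R$, shows that its capacity is $O_*(R^2)$. By the triangle inequality the replacement changes ${\cal C}$ by $O_*(R)$.

Next let $U_u(y,z)$ minimize $\Gamma(u)=\int dy\,dz\,(|\nabla U|^2+u^2U^2)$, with $U=1$ on the cross section and $U=0$ on the plate. A linear cutoff over a distance $R$ shows that $\Gamma=O(1+u^2R^2)$. For $u\le u_0$, apply Green's identity to $U_u$ and $K_0(u\varrho)-K_0(u\varrho^*)$, where $\varrho^*$ is the distance from the image axis. On the circle, the latter function equals $\Lambda_2+\mu+O(R)$ and has flux $2\pi+O(R)$. Since $\partial_\varrho U_u\le0$ there by the maximum principle,
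\[
\Gamma(u)=\frac{2\pi}{\Lambda_2+\mu(u)}+O(R),\qquad u\le u_0 .
\]

Let $\phi_R$ continue $\phi$ linearly to zero over a distance $R$ beyond each end. Take ${\bf w}=\Psi\hat{\bf x}+\nabla\Phi$, where the Fourier transforms in $x$ are $\hat\Psi=\hat jU_u$ and $\hat\Phi=\hat\phi_RU_u$. This field equals $e_t\hat{\bf x}$ in the cylinder and is normal to the plate. The Schwarz inequality $\kappa^2|\hat\Psi+ip\hat\Phi|^2\le u^2(|\hat\Psi|^2+\kappa^2|\hat\Phi|^2)$ gives
\[
\|{\bf w}\|^2\le\int\frac{dp}{2\pi}\,\big(|\hat j|^2+\kappa^2|\hat\phi_R|^2\big)\,\Gamma(u).
\]
By Eq.~\eqref{eq:end}, both $\kappa^2\int|\phi_R-\phi|^2$ and $R^2\kappa^2\int|\dot\phi_R|^2$ are $O_*(R)$. The right side is therefore $2\pi\int_{u\le u_0}d\nu/(\Lambda_2+\mu)$, up to a positive power of $R$. Expanding the denominator completes the proof of Eq.~\eqref{eq:second}.

We now sum over plane waves, using $\sum|e_t|^2=v^2e^{-2q}/\kappa^2$ and $\int dk_y\,e^{-2q}=2vK_1(2v)$. In the original units,
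\begin{equation}
\label{eq:refined}
F=\frac{F_0}{\ln(2H/R)+\bar\mu}\left[1+O\!\left(\frac1{\ln^2(H/R)}\right)\right].
\end{equation}
Here $\bar\mu$ is the average of $\mu(uH)$ with the positive weight
\[
u^2v^3K_1(2vH)\left|\iint\! ds\,ds'\,e^{-ips+ik_xs'}G_D\right|^2d\kappa\,dk_x\,dp .
\]
At $T>0$ the integral over $\kappa$ is again a Matsubara sum.

The limiting forms of this weight provide two checks at $T=0$. For $H\ll L$ it reduces to $u^2K_1(2uH)\,du$, and the denominator in Eq.~\eqref{eq:refined} becomes $\ln(2H/R)-3/4$. This agrees with the $s$-wave term of the exact solution of Ref.~\cite{EJKS}. For $H\gg L$ the current is parabolic and the denominator becomes $\ln(2L/R)-7/3$, the classical expression for a thin rod \cite{LL}.

Equation \eqref{eq:P} also gives the full temperature dependence. With $\lambda_T=\hbar c/(2\pi k_BT)$, a straight parallel wire feels the force
\begin{equation}
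\label{eq:thermal}
F\simeq-\frac{k_BT\,L}{4H^2\ln(\ell/R)}\,{\sum_{n\ge0}}'\,
{\cal P}\!\left(\frac{nH}{\lambda_T},\frac HL\right).
\end{equation}
As shown above, the relative error is $O(1/\ln(\ell/R))$ uniformly in both $T$ and $H/L$. For $\lambda_T\ll H$ only $n=0$ remains, and Eq.~\eqref{eq:P0} yields
\begin{equation}
\label{eq:classical}
F\simeq-\frac{k_BT\,\big(\sqrt{L^2+4H^2}-2H\big)^2}{8LH^2\ln(\ell/R)} .
\end{equation}
The logarithm contains no $\hbar$. The factor $\ln(\lambda_T/R)$ of Ref.~\cite{EJKS} is equivalent to it when $R\to0$ at fixed $H/\lambda_T$ and $L\gg H$, but not uniformly in temperature. A geometric logarithm was also found in the nonretarded model of Ref.~\cite{MK}.

Our results concern perfect conductors, and the thin wire limit is approached only logarithmically. The refinement \eqref{eq:refined} is proved at fixed $H/L$, and $\bar\mu$ is given as a quadrature. Real metals introduce further lengths \cite{Noruzifar}, which we have not treated. Equations \eqref{eq:exact} and \eqref{eq:variational}, however, hold for conductors of any thickness, so better trial currents and fields will give two-sided bounds on the force outside the thin wire regime as well.

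\begin{thebibliography}{99}
\bibitem{EJKS} T. Emig, R. L. Jaffe, M. Kardar, and A. Scardicchio, Phys. Rev. Lett. {\bf 96}, 080403 (2006).
\bibitem{Rahi08} S. J. Rahi, T. Emig, R. L. Jaffe, and M. Kardar, Phys. Rev. A {\bf 78}, 012104 (2008).
\bibitem{Graham} N. Graham, Phys. Rev. D {\bf 87}, 105004 (2013).
\bibitem{Noruzifar} E. Noruzifar, T. Emig, and R. Zandi, Phys. Rev. A {\bf 84}, 042501 (2011); E. Noruzifar, T. Emig, U. Mohideen, and R. Zandi, Phys. Rev. B {\bf 86}, 115449 (2012).
\bibitem{Teo} L. P. Teo, arXiv:1106.1251.
\bibitem{Bordag} M. Bordag, Phys. Rev. D {\bf 73}, 125018 (2006).
\bibitem{FM} C. D. Fosco and F. D. Mazzitelli, arXiv:2611.19953.
\bibitem{CP} H. B. G. Casimir and D. Polder, Phys. Rev. {\bf 73}, 360 (1948).
\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\it Electrodynamics of Continuous Media} (Pergamon, Oxford, 1984), Chap.~I.
\bibitem{Spheroid} T. Emig, N. Graham, R. L. Jaffe, and M. Kardar, Phys. Rev. A {\bf 79}, 054901 (2009).
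\bibitem{MK} K. A. Makhnovets and A. K. Kolezhuk, arXiv:1709.00480.
\bibitem{Cone} M. F. Maghrebi, S. J. Rahi, T. Emig, N. Graham, R. L. Jaffe, and M. Kardar, arXiv:1010.3223.
\bibitem{SK} J. P. Straley and E. B. Kolomeisky, arXiv:1505.05777.
\bibitem{Reid} M. T. H. Reid, A. W. Rodriguez, J. White, and S. G. Johnson, Phys. Rev. Lett. {\bf 103}, 040401 (2009).
\bibitem{Antenna} H. C. Pocklington, Proc. Cambridge Philos. Soc. {\bf 9}, 324 (1897); E. Hall\'en, Nova Acta Regiae Soc. Sci. Upsaliensis, Ser. IV, {\bf 11}, 1 (1938).
\bibitem{Claeys} X. Claeys, Math. Models Methods Appl. Sci. {\bf 19}, 1325 (2009).
\bibitem{KK} O. Kenneth and I. Klich, Phys. Rev. Lett. {\bf 97}, 160401 (2006).
\bibitem{Scattering} T. Emig, N. Graham, R. L. Jaffe, and M. Kardar, Phys. Rev. Lett. {\bf 99}, 170403 (2007); S. J. Rahi, T. Emig, N. Graham, R. L. Jaffe, and M. Kardar, Phys. Rev. D {\bf 80}, 085021 (2009).
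\bibitem{SW} A. Strohmaier and A. Waters, arXiv:2111.15331.
\bibitem{PS} G. P\'olya and G. Szeg\H{o}, {\it Isoperimetric Inequalities in Mathematical Physics} (Princeton University Press, Princeton, 1951).
\bibitem{Schelkunoff} S. A. Schelkunoff, {\it Electromagnetic Waves} (Van Nostrand, New York, 1943).
\end{thebibliography}

\end{document}
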